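\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ntwo}[1]{\lVert #1\rVert_{\cH_2}}
\newcommand{\ninf}[1]{\lVert #1\rVert_{\cH_\infty}}
\newcommand{\np}[1]{\lVert #1\rVert_{\cH_p}}
\newcommand{\SI}{S^{\mathrm{I}}}
\newcommand{\hSI}{\hat S^{\mathrm{I}}}

\theoremstyle{plain}
\newtheorem{TM}{Theorem}
\newtheorem{LM}[TM]{Lemma}
\theoremstyle{definition}
\newtheorem{DF}[TM]{Definition}
\theoremstyle{remark}
\newtheorem{RM}[TM]{Remark}

\begin{document}

\title{Clustering Linear Multi-Agent Systems by Arbitrary Partitions:
Sharp $\cH_2$- and $\cH_\infty$-Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
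\maketitle

\begin{abstract}
We consider the error made when a leader-follower network of identical linear
agents on a weighted, undirected graph is reduced by clustering. Jongsma,
Mlinari\'c, Grundel, Benner, and Trentelman bounded this error a priori for almost
equitable partitions. We prove $\cH_2$ and $\cH_\infty$ bounds for arbitrary
partitions and arbitrary agent dynamics, assuming only that the original and the
reduced network are synchronized. They reduce to the earlier bounds for almost
equitable partitions, and for one leader they are best possible on an explicit
range of parameters. For passive agents we obtain an $\cH_2$ bound in which the
graph enters only through its size, its largest Laplacian eigenvalue $\lambda_N$,
the sizes of the leaders' cells, and the degrees between cells. In particular, for
$N$ single integrators with $m$ leaders, the squared $\cH_2$-error of every
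partition is at most $\frac12\lambda_N m(1-1/N)$, and this value is attained.
\end{abstract}

\section{Introduction}

Models of power grids, vehicle formations, and sensor networks often consist of a
large number of similar subsystems that interact along the edges of a graph.
General purpose model reduction methods ignore this graph. Clustering retains it:
the nodes are divided into cells, and each cell becomes one node of a smaller
network. A survey is given in~\cite{CST}.

Error bounds for clustering are of two kinds. Those of the first kind are computed
from the dynamics of the full network. They use cluster
reducibility~\cite{IKIA,IKI}, generalized Gramians of an edge system on a
tree~\cite{BSJ}, or dissimilarities between nodal responses~\cite{CKS}. The recent
$\cH_\infty$ bounds in~\cite{LZ1,LZ2} are products of three system norms, one of
which belongs to a system of full order.

Bounds of the second kind separate the graph from the agents and show explicitly
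how the error depends on the partition. They originate in~\cite{MTC}, which treats
single integrators and \emph{almost equitable partitions} (AEPs). The work closest
to ours is~\cite{JMGBT}. Its main theorem states that, for arbitrary linear agents
and an AEP,
\begin{equation}\label{eq:old}
  \ntwo{S-\hat S}^2\le S_{\max,2}^2\sum_{i=1}^m\Bigl(1-\frac1{c_i}\Bigr).
\end{equation}
Here $c_i$ is the size of the cell of leader $i$, and $S_{\max,2}$ is the largest
$\cH_2$-norm in a family of auxiliary systems of the order of one agent. An
$\cH_\infty$ analogue is proved there for symmetric agents. Almost equitability is
a set of exact equations between edge weights, and a small perturbation usually
destroys it. The problem of a priori bounds for other partitions is raised
in~\cite[Section~7]{JMGBT}. The estimates given there cover only single
integrators, and they contain the norm of a transfer function of full order.

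In the present paper we remove the hypothesis on the partition. For all agents we
prove that
\[
  \ntwo{S-\hat S}^2\le\sum_{i=1}^m
  \Bigl(S_{\max,2}\sqrt{1-\tfrac1{c_i}}+K_2\sqrt{\tfrac1{c_i}-\tfrac1N}\Bigr)^2,
\]
where $K_2$ is computed from auxiliary systems and a measure of the distance from
almost equitability, and vanishes for an AEP. The $\cH_\infty$ version needs no
symmetry of the agents. For single integrators we prove that
\[
  \ntwo{S-\hat S}^2\le\frac{\lambda_N}2\sum_{i=1}^m
  \Bigl(1-\frac1{c_i}+\min\{1,2\delta\}\Bigl(\frac1{c_i}-\frac1N\Bigr)\Bigr),
\]
where $\delta$ is the largest fraction by which the degree of a node with respect
to another cell falls short of the average over its own cell. This bound rests on
a maximum principle for the reduced graph, and it extends to all passive agents.
We then construct networks showing that the constants in both bounds cannot be
lowered.

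The paper is organized as follows. Section~\ref{sec:prelim} fixes notation, and
Section~\ref{sec:problem} states the problem. In Section~\ref{sec:partitions} we
quantify the failure of almost equitability and discuss synchronization of the
reduced network. Sections~\ref{sec:H2} and~\ref{sec:Hinf} contain the $\cH_2$ and
$\cH_\infty$ bounds, and Section~\ref{sec:sharp} proves their sharpness.
Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\|x\|$ for the Euclidean norm, $e_j$ for the $j$th unit vector, and
$\one$ for the vector of ones. The spectrum, largest singular value, and
Moore-Penrose inverse of a matrix $X$ are $\sigma(X)$, $\sigma_1(X)$, and $X^+$.
Inequalities between symmetric matrices refer to the semi-definite order. A
maximum over the empty set is $0$, and $x_+=\max\{x,0\}$.

For a stable, strictly proper transfer function $G$ we put
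\[
  \ntwo{G}^2=\frac1{2\pi}\int_{-\infty}^{\infty}
  \tr\bigl(G(i\omega)^*G(i\omega)\bigr)\,d\omega,
  \qquad \ninf{G}=\sup_{\omega\in\mathbb{R}}\sigma_1(G(i\omega)).
\]
The $\cH_2$-norm equals the $L_2$-norm of the impulse response, and its square is
additive over the columns of $G$. Throughout, $p\in\{2,\infty\}$. We have
$\np{G_1G_2}\le\ninf{G_1}\np{G_2}$. For real scalar $G$ and $b>0$, the $\cH_2$
inner product of $1/(s+b)$ and $G$ is $G(b)$.

\begin{LM}\label{lem:orth}
Let $G=\sum_j X_j\otimes G_j$, where the $G_j$ are stable and strictly proper and
the real matrices $X_j$ satisfy $X_j^TX_l=0$ for $j\ne l$. Then
\[
  \ntwo{G}^2=\sum_j\tr(X_j^TX_j)\ntwo{G_j}^2,\qquad
  \ninf{G}\le\sigma_1\Bigl(\sum_jX_j\Bigr)\max_j\ninf{G_j}.
\]
\end{LM}
\begin{proof}
On the imaginary axis $G^*G=\sum_jX_j^TX_j\otimes G_j^*G_j$. Taking traces gives
the first claim. The second follows from $G_j^*G_j\le\ninf{G_j}^2I$ and
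$\sum_jX_j^TX_j=(\sum_jX_j)^T(\sum_jX_j)$.
\end{proof}

\section{Problem formulation}\label{sec:problem}

We use the model of~\cite{JMGBT}. A connected graph on the nodes $1,\dots,N$ has
weights $a_{ij}=a_{ji}\ge0$ and Laplacian $L$, with eigenvalues
$0<\lambda_2\le\dots\le\lambda_N$ in increasing order. The leaders are distinct
nodes $v_1,\dots,v_m$, and $M=(e_{v_1}\ \cdots\ e_{v_m})$. The agents are described
by real matrices $A,B\in\mathbb{R}^{n\times n}$ and $E\in\mathbb{R}^{n\times r}$,
and the network is
\begin{equation}\label{eq:full}
  \dot x=(I\otimes A-L\otimes B)x+(M\otimes E)u,\qquad y=(L\otimes I)x.
\end{equation}
Single integrators are the case $A=0$, $B=E=1$.

Let $\pi=\{C_1,\dots,C_k\}$, $k<N$, be a partition of the nodes, and let $P$ be the
$N\times k$ matrix whose columns are the indicator vectors of the cells. With
$\hat L=(P^TP)^{-1}P^TLP$ and $\hat M=(P^TP)^{-1}P^TM$, the reduced network is
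\begin{equation}\label{eq:red}
  \dot{\hat x}=(I\otimes A-\hat L\otimes B)\hat x+(\hat M\otimes E)u,\qquad
  \hat y=(LP\otimes I)\hat x.
\end{equation}
We denote the transfer functions of~\eqref{eq:full} and~\eqref{eq:red} by $S$ and
$\hat S$, and the size of the cell containing $v_i$ by $c_i$.

A network is \emph{synchronized} if, without input, the differences between the
states of its agents tend to zero. This holds if and only if $A-\lambda B$ is
Hurwitz for each nonzero eigenvalue $\lambda$ of its Laplacian~\cite{LDCH}. For such
$\lambda$ we consider the auxiliary transfer functions
\[
  S_\lambda(s)=\lambda(sI-A+\lambda B)^{-1}E,\qquad
  T_\lambda(s)=\lambda(sI-A+\lambda B)^{-1}B.
\]
Our goal is to bound $\np{S-\hat S}$ by norms of these small systems and by
quantities that depend only on the graph and the partition.

\section{Graph partitions and reduction by clustering}\label{sec:partitions}

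Let $\cP=P(P^TP)^{-1}P^T$ be the orthogonal projector that averages over cells, and
put
\[
  L_\pi=\cP L\cP,\qquad R=(I-\cP)L\cP.
\]
Since $L_\pi P=P\hat L$, the matrix $\hat L$ represents the restriction of $L_\pi$
to $\im P$. Hence $0$ is a simple eigenvalue of $\hat L$, and the set $\hat\sigma$
of its nonzero eigenvalues lies in $[\lambda_2,\lambda_N]$. For
$\mu\in\sigma(\hat L)$ let $V_\mu$ be the orthogonal projector onto
$\ker(L_\pi-\mu I)\cap\im P$. Then
\begin{equation}\label{eq:V}
  \sum_{\mu\in\sigma(\hat L)}V_\mu=\cP,\qquad V_0=\tfrac1N\one\one^T,\qquad
  LV_\mu=\mu V_\mu+RV_\mu.
\end{equation}
Let $U_\lambda$, $\lambda\in\sigma(L)$, be the spectral projectors of $L$, and define
\[
  \sigma_\pi=\{\lambda\in\sigma(L): U_\lambda(I-\cP)\neq0\}.
\]
Note that $0\notin\sigma_\pi$.

For $j\in C_q$ and $l\ne q$ let $d_{lq}(j)=\sum_{i\in C_l}a_{ij}$, and let
$\bar d_{lq}$ be the average of $d_{lq}(j)$ over $j\in C_q$. For
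$\xi\in\mathbb{R}^k$ and $j\in C_q$,
\begin{equation}\label{eq:degrees}
  (LP\xi)_j=\sum_{l\ne q}d_{lq}(j)(\xi_q-\xi_l),\qquad
  (\cP LP\xi)_j=(\hat L\xi)_q=\sum_{l\ne q}\bar d_{lq}(\xi_q-\xi_l).
\end{equation}
The partition is an AEP if $d_{lq}(j)=\bar d_{lq}$ always holds, or equivalently if
$R=0$. In that case $\sigma_\pi$ is the spectrum of $L$ on $(\im P)^\perp$. This is
the set $\sigma(L)\setminus\sigma(\hat L)$ of~\cite{JMGBT}, with multiplicities taken
into account. The matrix $R$ has served as a measure of deviation from an AEP
in~\cite[Section~7]{JMGBT} and~\cite{TP}. We use it in the following way.

\begin{DF}
The \emph{degree defect} $\delta\in[0,1]$ of $\pi$ is the smallest nonnegative number
such that $d_{lq}(j)\ge(1-\delta)\bar d_{lq}$ for all $l\ne q$ and $j\in C_q$. The
\emph{angular defect} is $\tau=\sigma_1(RL_\pi^+)$. A function
$\rho\colon\hat\sigma\to[0,\infty)$ is a \emph{majorant} if
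$R^TR\le\sum_{\mu\in\hat\sigma}\rho(\mu)^2V_\mu$.
\end{DF}

Each defect vanishes exactly for an AEP. The number $\tau$ is the tangent of the
largest angle between $\im P$ and a nonzero vector of $L\im P$.

\begin{LM}\label{lem:majorant}
For every partition, each of the following is a majorant:
\[
  \text{\rm(a)}\ \ \rho(\mu)=\tau\mu,\qquad
  \text{\rm(b)}\ \ \rho(\mu)=\sqrt{(\lambda_N-\mu)(\mu-\lambda_2)},\qquad
  \text{\rm(c)}\ \ \rho(\mu)=\sqrt{2\delta\lambda_N\mu}.
\]
\end{LM}
\begin{proof}
The matrix $R$ vanishes on $\one$ and on $(\im P)^\perp$. It therefore suffices to
test the inequality on vectors $x=P\xi$ orthogonal to $\one$.

(a) We have $Rx=RL_\pi^+L_\pi x$, so $\|Rx\|\le\tau\|L_\pi x\|$.

(b) This is the variance inequality of Bhatia and Davis~\cite{BD}. Since
$\|Lx\|^2=\|L_\pi x\|^2+\|Rx\|^2$,
\[
  0\le x^T(\lambda_NI-L)(L-\lambda_2I)x
  =x^T(\lambda_NI-L_\pi)(L_\pi-\lambda_2I)x-\|Rx\|^2.
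\]

(c) Put $g=Lx-(1-\delta)\cP Lx$, so that $Rx=(I-\cP)g$. By~\eqref{eq:degrees}, for
$j\in C_q$,
\[
  g_j=\sum_{l\ne q}d'_{lq}(j)(\xi_q-\xi_l),\qquad
  d'_{lq}(j):=d_{lq}(j)-(1-\delta)\bar d_{lq}\ge0.
\]
We have $\sum_{l\ne q}d'_{lq}(j)\le L_{jj}\le\lambda_N$ and
$\sum_{j\in C_q}d'_{lq}(j)=\delta|C_q|\bar d_{lq}$. Moreover, $|C_q|\bar d_{lq}$ is the
total weight between $C_l$ and $C_q$. The Cauchy-Schwarz inequality gives
\[
  \|Rx\|^2\le\|g\|^2\le\lambda_N\delta\sum_q\sum_{l\ne q}|C_q|\bar d_{lq}(\xi_q-\xi_l)^2
  =2\delta\lambda_N\,x^TL_\pi x.\qedhere
\]
\end{proof}

Clustering can destroy synchronization. It cannot do so if $A-\lambda B$ is Hurwitz
on all of $[\lambda_2,\lambda_N]$, and by~\cite[Section~4]{JMGBT} it cannot do so for
an AEP. The latter fact has a quantitative form. For a synchronized network put
\[
  T_{\max}=\max_{\lambda\in\sigma_\pi}\ninf{T_\lambda}.
\]

\begin{TM}\label{thm:sync}
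If~\eqref{eq:full} is synchronized and $\tau T_{\max}<\sqrt{1+\tau^2}$,
then~\eqref{eq:red} is synchronized.
\end{TM}
\begin{proof}
Let $\mu\in\hat\sigma$, let $w\in\im V_\mu$ be a unit vector, and put
$\vartheta=\tau/\sqrt{1+\tau^2}$. From $Lw=\mu w+Rw$, $Rw\perp w$, and
$\|Rw\|\le\tau\mu$ we get $\|(L-\mu I)w\|\le\vartheta\|Lw\|$. Hence some
$\lambda\in\sigma(L)$ satisfies $U_\lambda w\ne0$ and
$|\lambda-\mu|\le\vartheta\lambda$. If $\lambda=\mu$, then $A-\mu B$ is Hurwitz.
Otherwise $U_\lambda Rw=(\lambda-\mu)U_\lambda w\ne0$, so $\lambda\in\sigma_\pi$.
Then
\[
  \det(sI-A+\mu B)=\det(sI-A+\lambda B)\,
  \det\bigl(I-(1-\mu/\lambda)T_\lambda(s)\bigr)
\]
has no zero in the closed right half plane, because $\vartheta T_{\max}<1$.
\end{proof}

\section{$\cH_2$-error bounds}\label{sec:H2}

\subsection{The general case}

We begin with a decomposition of the error. It is the residual equation of a
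Galerkin method, written in the eigenvectors of the two graphs. Related
factorizations for general projections appear in~\cite{IKIA,LZ1}.

\begin{LM}\label{lem:error}
If~\eqref{eq:full} and~\eqref{eq:red} are synchronized, then
$S-\hat S=\Delta_1-\Delta_2$, where
\[
  \Delta_1=\sum_{\lambda\in\sigma_\pi}U_\lambda(I-\cP)M\otimes S_\lambda,\qquad
  \Delta_2=\Bigl(\sum_{\lambda\in\sigma_\pi}U_\lambda\otimes T_\lambda\Bigr)
  \Bigl(\sum_{\mu\in\hat\sigma}\frac1\mu RV_\mu M\otimes S_\mu\Bigr).
\]
\end{LM}
\begin{proof}
Write $F_\lambda=(sI-A+\lambda B)^{-1}$. Using $P\hat L=L_\pi P$, $P\hat M=\cP M$,
and $LV_0=0$, we find
\begin{equation}\label{eq:modal}
  S=\sum_{\lambda\in\sigma(L)\setminus\{0\}}LU_\lambda M\otimes F_\lambda E,\qquad
  \hat S=\sum_{\mu\in\hat\sigma}LV_\mu M\otimes F_\mu E.
\end{equation}
Substitute $M=(I-\cP)M+\sum_\mu V_\mu M$ in the first sum and
$L=\sum_\lambda\lambda U_\lambda$ in the second. This gives
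\[
  S-\hat S=\Delta_1+\sum_{\lambda\ne0}\sum_{\mu\in\hat\sigma}
  U_\lambda V_\mu M\otimes\lambda(F_\lambda-F_\mu)E.
\]
Now $F_\lambda-F_\mu=-(\lambda-\mu)F_\lambda BF_\mu$, and
$(\lambda-\mu)U_\lambda V_\mu=U_\lambda RV_\mu$ by~\eqref{eq:V}. Since
$U_\lambda R=0$ for $\lambda\notin\sigma_\pi$, the double sum equals $-\Delta_2$.
\end{proof}

To state the main theorem, fix a majorant $\rho$ and put
\[
  S_{\max,p}=\max_{\lambda\in\sigma_\pi}\np{S_\lambda},\qquad
  S_{\min,p}=\min_{\lambda\in\sigma_\pi}\np{S_\lambda},\qquad
  K_p=T_{\max}\max_{\mu\in\hat\sigma}\frac{\rho(\mu)}{\mu}\np{S_\mu}.
\]
For the majorant (a) we have $K_p=\tau T_{\max}\hat S_{\max,p}$, where
$\hat S_{\max,p}=\max_{\mu\in\hat\sigma}\np{S_\mu}$.

\begin{TM}\label{thm:main}
Let $\pi$ be any partition such that~\eqref{eq:full} and~\eqref{eq:red} are
synchronized. Then
\begin{align*}
  \ntwo{S-\hat S}^2&\le\sum_{i=1}^m
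  \Bigl(S_{\max,2}\sqrt{1-\tfrac1{c_i}}+K_2\sqrt{\tfrac1{c_i}-\tfrac1N}\Bigr)^2,\\
  \ntwo{S-\hat S}^2&\ge\sum_{i=1}^m
  \Bigl(S_{\min,2}\sqrt{1-\tfrac1{c_i}}-K_2\sqrt{\tfrac1{c_i}-\tfrac1N}\Bigr)_+^2.
\end{align*}
The squared relative error is at most the upper bound divided by
$m(1-\frac1N)\min_{\lambda\in\sigma(L)\setminus\{0\}}\ntwo{S_\lambda}^2$.
\end{TM}
\begin{RM}
For an AEP, the majorants (a) and (c) give $K_2=0$, and we recover~\eqref{eq:old}
and the relative bound of~\cite{JMGBT}. With the majorant (b), the bound for an
arbitrary partition uses only auxiliary systems, cell sizes, and the eigenvalues of
$L$ and $\hat L$.
\end{RM}
\begin{proof}
The squared $\cH_2$-norm is additive over the leaders, so we may assume that
$M=e:=e_v$, where $v$ lies in a cell of size $c$. Since $e^T\cP e=1/c$,
\begin{equation}\label{eq:masses}
  \sum_{\lambda\in\sigma_\pi}\|U_\lambda(I-\cP)e\|^2=\|(I-\cP)e\|^2=1-\frac1c,\qquad
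  \sum_{\mu\in\hat\sigma}\|V_\mu e\|^2=\frac1c-\frac1N.
\end{equation}
By Lemma~\ref{lem:orth}, $\ntwo{\Delta_1}$ lies between
$S_{\min,2}\sqrt{1-1/c}$ and $S_{\max,2}\sqrt{1-1/c}$.

By the same lemma, the first factor of $\Delta_2$ has $\cH_\infty$-norm at most
$T_{\max}$. Let $D=\sum_{\mu\in\hat\sigma}\rho(\mu)V_\mu$. As $R^TR\le D^2$, we have
$\|(R\otimes I)z\|\le\|(D\otimes I)z\|$ for all complex vectors $z$. Consequently,
for any $M$ and for both values of $p$,
\begin{equation}\label{eq:Delta2}
  \np{\Delta_2}\le T_{\max}\Bigl\lVert\sum_{\mu\in\hat\sigma}
  V_\mu M\otimes\frac{\rho(\mu)}\mu S_\mu\Bigr\rVert_{\cH_p}.
\end{equation}
Lemma~\ref{lem:orth} and~\eqref{eq:masses} now give
$\ntwo{\Delta_2}\le K_2\sqrt{1/c-1/N}$, and both bounds follow from the triangle
inequality. For the relative error, \eqref{eq:modal} gives
$\ntwo{S}^2=\sum_{\lambda\ne0}\|U_\lambda e\|^2\ntwo{S_\lambda}^2$, and
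$\sum_{\lambda\ne0}\|U_\lambda e\|^2=1-1/N$.
\end{proof}

\subsection{Passive agents}

For passive agents the triangle inequality can be avoided, and the result is a
bound that needs no auxiliary systems.

\begin{DF}
Let $H$ be a real matrix with $n$ columns. The agents are \emph{passive} with output
matrix $H$ and storage matrix $Q=Q^T\ge0$ if
\[
  A^TQ+QA\le0,\qquad QB=B^TQ\ge H^TH.
\]
They are \emph{lossless} if both inequalities are equalities.
\end{DF}

A passive system $\dot x=Ax+B_0v$, $z=Hx$, with $A^TQ+QA\le0$ and $QB_0=H^T$, has
this property when it is coupled through $z$, that is, when $B=B_0H$. The choice
$H=I$ corresponds to the output of~\eqref{eq:full}. In that case
$(A-\lambda B)^TQ+Q(A-\lambda B)\le-2\lambda I$ for $\lambda>0$, so both networks are
automatically synchronized. Single integrators are lossless with $H=Q=1$.

Let $\SI$ and $\hSI$ denote $S$ and $\hat S$ for single integrators, with the same
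graph, leaders, and partition.

\begin{TM}\label{thm:passive}
Let the agents be passive, and let $\pi$ be any partition such that~\eqref{eq:full}
and~\eqref{eq:red} are synchronized. Then
\begin{equation}\label{eq:transfer}
  \ntwo{(I\otimes H)(S-\hat S)}^2\le\tr(E^TQE)\,\ntwo{\SI-\hSI}^2,
\end{equation}
with equality for lossless agents. Furthermore, for every partition,
\begin{equation}\label{eq:SI}
  \ntwo{\SI-\hSI}^2\le\frac{\lambda_N}2\sum_{i=1}^m
  \Bigl(1-\frac1{c_i}+\min\{1,2\delta\}\Bigl(\frac1{c_i}-\frac1N\Bigr)\Bigr)
  \le\frac{\lambda_N}2\,m\Bigl(1-\frac1N\Bigr).
\end{equation}
\end{TM}
\begin{RM}
For single integrators $\ntwo{S_\lambda}^2=\lambda/2$. Thus~\eqref{eq:SI}
interpolates linearly in $\min\{1,2\delta\}$ between the bound~\eqref{eq:old}, taken
with the largest eigenvalue of $L$, and its value for the partition with a single
cell. It does not deteriorate when $\lambda_2$ is small or $\tau$ is large.
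\end{RM}
\begin{proof}
We first prove~\eqref{eq:transfer} by a state space form of Littlewood's
subordination argument. Let $\Lambda$ be the set of nonzero eigenvalues of $L$ and
$\hat L$, and put $X_\lambda(t)=e^{(A-\lambda B)t}E$. By~\eqref{eq:modal}, the
impulse response of $S-\hat S$ is $\sum_{\lambda\in\Lambda}Z_\lambda\otimes X_\lambda(t)$,
with real matrices $Z_\lambda$ that do not depend on the agents. For $W\ge0$ let
$\Gamma(W)$ be the positive semi-definite matrix with entries
\[
  \Gamma(W)_{\lambda\mu}=\int_0^\infty\tr(X_\lambda^TWX_\mu)\,dt,\qquad
  \lambda,\mu\in\Lambda.
\]
Put $\Phi=-(A^TQ+QA)$. Integrating the derivative of $\tr(X_\lambda^TQX_\mu)$ over
$[0,\infty)$ gives
\[
  \frac{\tr(E^TQE)}{\lambda+\mu}
  =\Gamma(QB)_{\lambda\mu}+\frac{\Gamma(\Phi)_{\lambda\mu}}{\lambda+\mu}.
\]
The matrix $\Gamma^{\mathrm I}=(1/(\lambda+\mu))_{\lambda,\mu}$ is the Gram matrix of the
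functions $e^{-\lambda t}$. By the Schur product theorem, the last term above
defines a positive semi-definite matrix. Hence
$\Gamma(H^TH)\le\Gamma(QB)\le\tr(E^TQE)\,\Gamma^{\mathrm I}$, with equalities in the
lossless case. Taking the trace inner product with the positive semi-definite
matrix $(\tr Z_\lambda^TZ_\mu)_{\lambda,\mu}$ gives~\eqref{eq:transfer}.

We turn to~\eqref{eq:SI}. Again assume that $M=e=e_v$, where $v\in C_q$ and
$|C_q|=c$, and write $b=\lambda_N$. Lemma~\ref{lem:error} with
$S_\lambda=T_\lambda=\lambda/(s+\lambda)$ yields
\[
  \SI-\hSI=\sum_{\lambda\in\sigma_\pi}\frac{\lambda}{s+\lambda}U_\lambda z(s),\qquad
  z(s)=(I-\cP)e-R\sum_{\mu\in\hat\sigma}\frac{V_\mu e}{s+\mu}.
\]
On the imaginary axis $|\lambda/(s+\lambda)|\le|b/(s+b)|$ for $0<\lambda\le b$.
Therefore $\ntwo{\SI-\hSI}\le\ntwo{\frac b{s+b}z}$. We expand the square of the
right-hand side, using
\[
  \Bigl\lVert\frac b{s+b}\Bigr\rVert_{\cH_2}^2=\frac b2,\quad
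  \Bigl\langle\frac b{s+b},\frac b{(s+b)(s+\mu)}\Bigr\rangle=\frac b{2(b+\mu)},\quad
  \Bigl\lVert\frac b{(s+b)(s+\mu)}\Bigr\rVert_{\cH_2}^2=\frac b{2\mu(b+\mu)}.
\]
For any majorant $\rho$ this gives
\begin{equation}\label{eq:expand}
  \frac2b\ntwo{\SI-\hSI}^2\le1-\frac1c-2e^TR\phi
  +\sum_{\mu\in\hat\sigma}\frac{\rho(\mu)^2\|V_\mu e\|^2}{\mu(b+\mu)},\qquad
  \phi:=\sum_{\mu\in\hat\sigma}\frac{V_\mu e}{b+\mu}.
\end{equation}

The cross term is controlled by the maximum principle. Write
$\phi+V_0e/b=P\xi$. Then $(bI+L_\pi)P\xi=\cP e$, that is,
\[
  (bI+\hat L)\xi=\frac1c\,e_q.
\]
Since $\one^TP\xi=1/b$, the largest entry of $\xi$ is positive. At an index where it
is attained, the left-hand side of the last equation is positive
by~\eqref{eq:degrees}. That index must therefore be $q$, so $\xi_q\ge\xi_l$ for all
$l$. Using~\eqref{eq:degrees} again,
\[
  e^TL\phi=\sum_{l\ne q}d_{lq}(v)(\xi_q-\xi_l)
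  \ge(1-\delta)\sum_{l\ne q}\bar d_{lq}(\xi_q-\xi_l)=(1-\delta)e^TL_\pi\phi.
\]
Since $R\phi=L\phi-L_\pi\phi$, it follows that
\[
  -e^TR\phi\le\delta\,e^TL_\pi\phi
  =\delta\sum_{\mu\in\hat\sigma}\frac{\mu}{b+\mu}\|V_\mu e\|^2.
\]
Substitution in~\eqref{eq:expand} gives
\[
  \frac2b\ntwo{\SI-\hSI}^2\le1-\frac1c
  +\sum_{\mu\in\hat\sigma}\frac{2\delta\mu+\rho(\mu)^2/\mu}{b+\mu}\,\|V_\mu e\|^2.
\]
For the majorant (c), the fraction in the sum equals $2\delta$. For the majorant (b)
we have $\rho(\mu)^2/\mu\le b-\mu$, and since $\delta\le1$ the fraction is at most
$1$. In view of~\eqref{eq:masses}, this proves~\eqref{eq:SI}.
\end{proof}

\section{$\cH_\infty$-error bounds}\label{sec:Hinf}

The decomposition of Lemma~\ref{lem:error} holds at every frequency. We thus do not
need to know where the error attains its maximum, which is the step for which $A$
and $B$ are assumed symmetric in~\cite[Section~6]{JMGBT}. Let $m_q$ be the number of
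leaders in $C_q$.

\begin{TM}\label{thm:Hinf}
Let $\pi$ be any partition such that~\eqref{eq:full} and~\eqref{eq:red} are
synchronized. Then
\[
  \ninf{S-\hat S}\le S_{\max,\infty}\sqrt{\eta_1}+K_\infty\sqrt{\eta_2},
\]
where
\[
  \eta_1=\begin{cases}\max_i(1-1/c_i)&\text{if no two leaders share a cell,}\\
  1&\text{otherwise,}\end{cases}\qquad
  \eta_2=\sigma_1\bigl((\cP-V_0)M\bigr)^2\le\max_q\frac{m_q}{|C_q|}.
\]
For a single leader, $\eta_2=1/c_1-1/N$.
\end{TM}
\begin{RM}
For an AEP this is the absolute bound of~\cite[Section~6]{JMGBT}, now for all
agents. There is no $\cH_\infty$ analogue of~\eqref{eq:SI}. Take single integrators on
a path with $2k$ nodes and unit weights, with leader $1$ and cells $\{2q-1,2q\}$.
Then $\ninf{S_\lambda}=1$, $\lambda_N<4$, and $\|S(0)\|\le1$. However, $\hat S(0)$ has
entries $\pm(1-q/k)$ at the nodes $2q$ and $2q+1$ for $q<k$, so the error grows like
$\sqrt{2k/3}$.
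\end{RM}
\begin{proof}
Lemma~\ref{lem:orth} and~\eqref{eq:Delta2} give
\[
  \ninf{\Delta_1}\le S_{\max,\infty}\,\sigma_1((I-\cP)M),\qquad
  \ninf{\Delta_2}\le K_\infty\,\sigma_1((\cP-V_0)M).
\]
If the leaders are ordered by cells, then $M^T\cP M$ is block diagonal, with blocks
$|C_q|^{-1}\one\one^T$ of size $m_q$. Such a block has the eigenvalue $m_q/|C_q|$, and
also the eigenvalue $0$ if $m_q\ge2$. Hence the largest eigenvalue of $I-M^T\cP M$
is $\eta_1$. The claims about $\eta_2$ follow from $0\le\cP-V_0\le\cP$
and~\eqref{eq:masses}.
\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

\subsection{The general case}

For one leader in a cell of size $c$ and the majorant (a), Theorems~\ref{thm:main}
and~\ref{thm:Hinf} both read
\begin{equation}\label{eq:one}
  \np{S-\hat S}\le S_{\max,p}\sqrt{1-\tfrac1c}
  +\tau\,T_{\max}\hat S_{\max,p}\sqrt{\tfrac1c-\tfrac1N}.
\end{equation}
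Scaling $E$ normalizes $S_{\max,p}$ to $1$. The remaining data are $N$, $c$, $\tau$, and
$\beta=T_{\max}\hat S_{\max,p}$. To approach equality we need agents that behave as if
the Laplace variable of a single integrator were fixed at a negative number $-h$.

\begin{LM}\label{lem:agents}
Let $0<a<1<h<b$, put $\kappa_\lambda=\lambda/(\lambda-h)$ and
$\theta=\max\{|\kappa_a|,|\kappa_b|\}$, and fix $p$. For every $\eta>0$ there are real
agents $(A,B,E)$ with $r=1$ and a transfer function $\Sigma$ with $\np{\Sigma}=1$ such
that, for $\lambda\in\{a,1,b\}$, the matrix $A-\lambda B$ is Hurwitz and
$\np{S_\lambda-\kappa_\lambda\Sigma}\le2\eta$, and such that
\[
  \theta\le\max\{\ninf{T_a},\ninf{T_b}\}\le\theta+2\eta.
\]
\end{LM}
\begin{proof}
Let $\Omega$ be the set of $\zeta\in\mathbb{C}$ with $1+\lambda\zeta\ne0$ for
$\lambda\in\{a,1,b\}$ and $|\lambda\zeta/(1+\lambda\zeta)|<\theta+\eta$ for
$\lambda\in\{a,b\}$. In the variable $z=1/\zeta$, the inequalities exclude the closed
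discs with centers $-\lambda$ and radii $\lambda/(\theta+\eta)<|\lambda-h|$. These
discs are disjoint, because $-h$ lies between their centers and in neither of them.
Thus $\Omega$ corresponds to the Riemann sphere without two disjoint closed discs
and at most two further points. It is open and connected, and it contains $0$ and
$-1/h$. Approximating a path in $\Omega$, we find a complex polynomial $\varphi$ with
$\varphi(0)=0$, $\varphi(1)=-1/h$, and $\varphi([0,1])\subset\Omega$.

Let $\psi_J(s)=\frac1J\sum_{j=1}^J(1+2^js)^{-1}$. For $\operatorname{Re}z\ge0$ we have
$|(1+z)^{-1}-1|\le|z|$ and $|(1+z)^{-1}|\le1/|z|$. Apply the first estimate to the
terms with $|2^js|\le1$ and the second to the others. Summing two geometric series
shows that $\psi_J$ maps the closed right half plane to within $4/J$ of $[0,1]$. For
large $J$, the function $G=\varphi\circ\psi_J$ therefore maps this half plane into
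$\Omega$. It is stable and strictly proper, and $G(0)=-1/h$.

Choose a complex realization $G(s)=e_1^T(sI-A_0)^{-1}B_0$ with $A_0$ Hurwitz. For
$\epsilon>0$ choose $\gamma>0$ such that $\Sigma_\epsilon=\gamma/(s+\epsilon)$ has
$\cH_p$-norm $1$, and put
\[
  A=\begin{pmatrix}A_0&B_0\\0&-\epsilon\end{pmatrix},\qquad
  B=\begin{pmatrix}B_0e_1^T&0\\0&0\end{pmatrix},\qquad
  E=\begin{pmatrix}0\\\gamma\end{pmatrix}.
\]
Let $\lambda\in\{a,1,b\}$. Then
$\det(sI-A+\lambda B)=(s+\epsilon)\det(sI-A_0)(1+\lambda G(s))$, so $A-\lambda B$ is
Hurwitz. Only the first column of $T_\lambda$ is nonzero, and its first entry is
$G_\lambda=\lambda G/(1+\lambda G)$. The first entry of $S_\lambda$ is
$G_\lambda\Sigma_\epsilon$. We have $G_\lambda(0)=\kappa_\lambda$, and
$\ninf{G_\lambda}\le\theta+\eta$ for $\lambda\in\{a,b\}$. As $G_\lambda$ is bounded and
continuous on the imaginary axis, we can fix $\epsilon$ so small that
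$\np{(G_\lambda-\kappa_\lambda)\Sigma_\epsilon}\le\eta$ for all three $\lambda$.

The state transformation $\diag(1,\epsilon'I)$ preserves the first entries of
$S_\lambda$ and $T_\lambda$ and multiplies all other entries by $\epsilon'$. For small
$\epsilon'$ the required estimates hold with $\Sigma=\Sigma_\epsilon e_1$.

Finally, split the state into its real and imaginary parts. The resulting real
system is unitarily equivalent to the direct sum of the complex system and its
conjugate, each driven by $u/\sqrt2$. This preserves the Hurwitz property and
$\ninf{T_\lambda}$, and it does not increase $\np{S_\lambda-\kappa_\lambda\Sigma}$.
\end{proof}

\begin{TM}\label{thm:sharp}
Fix $p$, integers $1\le c<N$, and numbers $\beta,t>0$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $c\ge2$, $t^2\le(c-1)(1-c/N)$, and either $\beta\le1$ or
$\beta^2t^2(c-1)\le4$;
\item[\rm(ii)] $c=1$ and $t^2\le1-2/N$.
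\end{itemize}
Then there is a sequence of networks with $N$ agents and one leader, and of
partitions with $c_1=c$ and $\tau=t$, such that~\eqref{eq:full} and~\eqref{eq:red} are
synchronized and
\[
  S_{\max,p}\to1,\qquad T_{\max}\hat S_{\max,p}\to\beta,\qquad
  \np{S-\hat S}\to\sqrt{1-\tfrac1c}+\beta t\sqrt{\tfrac1c-\tfrac1N}.
\]
\end{TM}
\begin{RM}
On this range, no smaller continuous function of the same data can replace the
right-hand side of~\eqref{eq:one}. If $2\le c\le N/2$ and $\beta\ge1$, the range
contains every case in which the bound is at most $S_{\max,p}$. Indeed, in such a case
$\beta t\sqrt{1-c/N}\le\sqrt c-\sqrt{c-1}\le1/(2\sqrt{c-1})$, so
$\beta^2t^2(c-1)\le\frac12$, and (i) follows.
\end{RM}
\begin{proof}
We first construct the graph. In case (i) let $n_1=c$ and let node $1$ be the leader.
In case (ii) let $n_1=N-1$ and let node $N$ be the leader. Take
$C_1=\{1,\dots,n_1\}$, let $C_2$ be its complement, and put $\nu=1-n_1/N$. In both
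cases $n_1\ge2$ and $t^2\le\nu(n_1-1)$.

Let $w$ have the entries $\sqrt{\nu/n_1}$ on $C_1$ and $-\frac1N\sqrt{n_1/\nu}$ on
$C_2$, and let $f=(I-\cP)e_1/\sqrt{1-1/n_1}$. These are orthogonal unit vectors, and
$\cP=V_0+ww^T$. For $b>1+t^2$ define
\[
  g=\sqrt{b-1}\,w-\frac t{\sqrt{b-1}}\,f,\qquad
  L=b(I-V_0)-gg^T,\qquad a=1-\frac{t^2}{b-1}.
\]
The eigenvalues of $L$ are $0$, $a$, and $b$, with eigenvectors $\one$ and $g$ for the
simple eigenvalues $0$ and $a$. Moreover $Lw=w+tf$. Hence $\hat\sigma=\{1\}$,
$\sigma_\pi=\{a,b\}$, and $\tau=t$.

The weights of this graph are $a_{ij}=b/N+g_ig_j$. They are positive within $C_2$ and
within $C_1\setminus\{1\}$, because $g$ is constant on each of these sets. For
$j\in C_1\setminus\{1\}$ and $l\in C_2$, direct substitution gives
\[
  Na_{1l}\ge Na_{jl}=1-\frac t{\sqrt{\nu(n_1-1)}}\ge0,\qquad
  n_1a_{1j}=a+b-1-\nu-t\sqrt\nu\,\frac{n_1-2}{\sqrt{n_1-1}}.
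\]
Thus $L$ is the Laplacian of a connected graph with nonnegative weights, provided that
\begin{equation}\label{eq:pos}
  a+b\ge1+\nu+t\sqrt{\nu(n_1-1)}.
\end{equation}

Next we choose $b$. Put $h=1+1/\beta$, so that $\kappa_1=-\beta$ in the notation of
Lemma~\ref{lem:agents}. Suppose first that $\beta>1$. As $b$ runs from $1+t^2$ to
$\infty$, the sum $1/a+1/b$ runs from $\infty$ to $1$. We can therefore choose $b$ with
$1/a+1/b=2/h$. Then $a<h<b$ and $|\kappa_a|=|\kappa_b|=\theta$. Also
$a+b\ge2h=2+2/\beta$. This implies~\eqref{eq:pos}: in case (i) because
$t\sqrt{c-1}\le2/\beta$, and in case (ii) because its right-hand side is less than $2$.
Since $f\perp\one$, we have
\begin{equation}\label{eq:gain}
  \theta^{-1}\|L(L-hI)^{-1}f\|=1.
\end{equation}
If $\beta\le1$, we let $b\to\infty$ instead. Then eventually $b>h$ and~\eqref{eq:pos}
holds. Furthermore $|\kappa_a|\to\beta$, $\kappa_b\to1$, $\theta\to1$, and
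$g^Tf/\|g\|\to0$, so~\eqref{eq:gain} holds in the limit.

For fixed $b$, take the agents of Lemma~\ref{lem:agents}, replace $E$ by $E/\theta$, and
let $\eta\to0$. Then $S_{\max,p}\to1$, $T_{\max}\to\theta$, and
$\hat S_{\max,p}\to\beta/\theta$. By~\eqref{eq:modal}, with $M=e$, the error $S-\hat S$
differs by $O(\eta)$ from $\theta^{-1}y\otimes\Sigma$, where
\[
  y=L(L-hI)^{-1}e+\beta(w^Te)Lw
  =L(L-hI)^{-1}\bigl((I-\cP)e+\beta t(w^Te)f\bigr).
\]
Here we used $\beta(L-hI)w=-w+\beta tf$ and $LV_0=0$. In case (i),
$(I-\cP)e=\sqrt{1-1/c}\,f$ and $w^Te=\sqrt{1/c-1/N}$. In case (ii), $(I-\cP)e=0$ and
$|w^Te|=\sqrt{1-1/N}$. The theorem now follows from~\eqref{eq:gain}, with a diagonal
sequence in $b$ and $\eta$ if $\beta\le1$.
\end{proof}

\subsection{Passive agents}

Since~\eqref{eq:transfer} is an equality for lossless agents, it remains to
examine~\eqref{eq:SI}. On a complete graph with equal weights, every partition has
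$\delta=0$, and Lemma~\ref{lem:error} shows that the first inequality
in~\eqref{eq:SI} is an equality. For the partition with one cell, so is the second.
The next theorem shows that $\min\{1,2\delta\}$ cannot be replaced by any smaller
nondecreasing function of $\delta$.

\begin{TM}\label{thm:sharp2}
Let $0<\delta_0\le1$. For all large $c$ there are a graph with $N=2c$ nodes, one leader,
and a partition into two cells of size $c$ with $\delta\le\delta_0$, such that
\[
  \ntwo{\SI-\hSI}^2\ge\frac{\lambda_N}2\Bigl(1-\frac1c
  +\min\{1,2\delta_0\}\Bigl(\frac1c-\frac1N\Bigr)-O(c^{-3/2})\Bigr).
\]
\end{TM}
\begin{proof}
Put $\ell=c-1$ and $\alpha=\max\{1/\delta_0-2,\,1/\ell\}$. For $q=1,2$ let
$C_q=\{j_q\}\cup D_q$ with $|D_q|=\ell$. Join $j_1$ to each node of $D_2$, and $j_2$ to
each node of $D_1$, with weight $1/\ell$. Join each node of $D_1$ to each node of $D_2$
with weight $\alpha/\ell^2$. The degree with respect to the other cell is $1$ at $j_q$
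and $(1+\alpha)/\ell$ on $D_q$, with average $(2+\alpha)/c$. Hence
$\delta\le1/(2+\alpha)\le\delta_0$ for large $c$.

This graph is the union of two disjoint stars and a complete bipartite graph, so its
largest Laplacian eigenvalue $b$ satisfies $1\le b\le1+(1+2\alpha)/\ell$. The vectors
supported on $D_1$ with sum zero are eigenvectors with eigenvalue $(1+\alpha)/\ell$.
Add edges of equal weight between all pairs in $D_1$ so as to raise this eigenvalue
to $b$. This changes neither $\delta$ nor the action of the Laplacian on the
orthogonal complement of these vectors. Thus $\lambda_N=b$.

Choose the leader $v$ in $D_1$ and write $e_v=e'+e''$, where $e''$ equals $1/\ell$ on
$D_1$ and $0$ elsewhere. Then $Le'=be'$, $\cP e'=0$, and $\|e'\|^2=1-1/\ell$. Let $y''$
and $\hat y$ be the impulse responses of the original and the reduced network to
$e''$. Both are orthogonal to $e'$, so
\[
  \ntwo{\SI-\hSI}^2=\frac b2\Bigl(1-\frac1\ell\Bigr)+\|y''-\hat y\|_{L_2}^2.
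\]
We have $\|y''\|_{L_2}^2=\frac12(e'')^TLe''=(1+\alpha)/(2\ell^2)$. The nonzero eigenvalue
of $\hat L$ is $\mu=2(2+\alpha)/c$, and the entries of $\hat y(t)$ at $j_1$ and $j_2$ are
$\pm e^{-\mu t}/c$. Hence $\|\hat y\|_{L_2}^2\ge1/(2c(2+\alpha))$, and
\[
  \frac2b\ntwo{\SI-\hSI}^2\ge1-\frac1c+\frac1{c(2+\alpha)}-O(c^{-3/2}).
\]
Since $1/c-1/N=1/(2c)$ and $2/(2+\alpha)=\min\{1,2\delta_0\}-O(1/c)$, the claim follows.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The a priori error bounds of~\cite{JMGBT} extend from almost equitable partitions to
every partition for which the reduced network is synchronized, and the $\cH_\infty$
bound needs no symmetry of the agents. The extension costs one additional term, whose
coefficient is optimal. For passive agents the $\cH_2$-error is dominated by that of
single integrators. The latter obeys an explicit bound in terms of degrees and cell
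sizes, together with an attained bound that is uniform over all partitions.

We have not determined the exact worst case in every regime. Theorem~\ref{thm:sharp}
concerns one leader and the stated range of parameters, and for $\delta>0$
Theorem~\ref{thm:sharp2} matches~\eqref{eq:SI} only up to a term of order $c^{-3/2}$.
Our proofs use the symmetry of $L$, so directed graphs remain to be treated.

\end{document}
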